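\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{result}{Result}

\begin{document}
\title{B\"uttiker statistics in mesoscopic conductors driven by white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the equivalence between B\"uttiker's scattering theory and the Fermi
quantum stochastic calculus to conductors whose Hamiltonian fluctuates as white
noise. We first take any sum of orthogonal and unitary random matrix noises on
groups of levels, a class which includes local dephasing. The charges collected
by any number of leads are then negatively associated, and the long time
counting statistics between two Markov leads is exactly that of an elastic
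scatterer. For arbitrary white noise we find a necessary and sufficient
condition for B\"uttiker's rule that cross correlations are negative. The two
results meet, and give the exact threshold, for potential noise, for all noise
on two levels, and for the Haken--Strobl model on bipartite lattices.
\end{abstract}
\maketitle

\section{Introduction}

In the scattering theory of Landauer and B\"uttiker, Fermi statistics places
strong constraints on the current fluctuations of a conductor. The zero
frequency correlation between two different leads is never
positive~\cite{Buttiker92}. The full distribution of transferred charge is given
by the determinant of Levitov and Lesovik~\cite{LL,Klich}, and for two terminals
its generating function has zeros only on the negative real axis~\cite{AI}. A
failure of this last property is used as a test for
interactions~\cite{Kambly,Zollner}. Milburn showed that B\"uttiker's approach is
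equivalent to a quantum stochastic calculus for Fermi fields, and obtained the
mean current and noise spectrum of a single level in this way~\cite{Milburn}.
The calculus was later developed by Gardiner~\cite{Gardiner}. The comparison
between master equations and scattering theory has been carried to higher
cumulants, networks of levels and finite times~\cite{Bagrets,MK,Jin,Blasi}.
These comparisons rest on a quadratic master equation, whose state remains
Gaussian.

The levels of a real device fluctuate. A white noise in the Hamiltonian is easy
to include in the stochastic calculus, but the master equation becomes quartic
in the Fermi operators and the scattering becomes inelastic. Incoherent
processes can change the shot noise~\cite{MB} and even reverse the sign of cross
correlations~\cite{Texier}. Their counting statistics has been studied with
fictitious probes~\cite{Pilgram}, and for noisy chains, where the diffusive
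limit is that of the classical exclusion
process~\cite{Znidaric,Costa,Ishiyama,Albert}. For the classical symmetric
exclusion process, Borcea, Br\"and\'en and Liggett obtained negative dependence
from the zeros of a generating polynomial~\cite{BBL}. We know of no general
criterion which says when the structure of B\"uttiker's theory survives noise in
a quantum conductor.

In this paper we prove that it survives, to all orders, for a class which we
call Dyson noise. There is no restriction on the single particle Hamiltonian,
the strength of the noise or the number of leads. B\"uttiker's sign rule
strengthens to negative association, and a noisy conductor between two Markov
leads has the counting statistics of a single elastic channel. We then turn to
arbitrary white noise and determine exactly when the sign rule holds in every
circuit. In three natural families the rule holds only for Dyson noise, so the
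first result cannot be improved there.

The closest mathematical work is that of Marcus, Spielman and
Srivastava~\cite{MSS} and of Hall, Puder and Sawin~\cite{HPS}, who showed that
averaging over independent random reflections keeps the roots of an expected
characteristic polynomial real. Dephasing of one orbital is such an average, so
this special case could also be treated by their method. Random matrix noise on
a group of levels is not a sum of such dephasings. We treat it by a different
argument, a minimum principle on the unitary group.

\section{Fermi stochastic calculus with a fluctuating Hamiltonian}
\label{sec:model}

We set $\hbar=e=1$. The sample has $N$ levels, whose annihilation operators form
a column $c$. Its single particle Hamiltonian is $h+\sum_k\ell_k\dot W_k$, where
$h$ and $\ell_k$ are Hermitian matrices and the $W_k$ are independent real
Wiener processes. Each lead $\alpha$ has finitely many channels $\nu$. Channel
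$\nu$ couples to the operator $b_\nu=(Vc)_\nu$, and its input increment obeys
$\langle dA_\nu^\dagger dA_\nu\rangle=f_\alpha dt$. We take the fields to
anticommute with $c$, as in Ref.~\cite{Gardiner}. With $\Gamma=V^\dagger V$ the
Ito equations are
\begin{align}
dc&=-\Big(ih+\tfrac12\Gamma+\tfrac12\sum_k\ell_k^2\Big)c\,dt
     -i\sum_k\ell_kc\,dW_k-iV^\dagger dA,\\
dA_{\rm out}&=dA-iVc\,dt .
\end{align}
The matrices $h$, $V$ and $\ell_k$ may be piecewise constant in time. The sample
starts in a quasi-free state, by which we mean that the orbitals of some basis
are occupied independently.

Let $Q_\alpha$ be the net number of electrons gained by lead $\alpha$ up to time
$t$. The generating function $\chi_t(z)=\EE\prod_\alpha z_\alpha^{Q_\alpha}$ is
the trace of the solution of $\dot\rho={\cal L}_z\rho$, where
\begin{align}
{\cal L}_z\rho={}&-i[c^\dagger hc,\rho]
 -\tfrac12\sum_k\big[c^\dagger\ell_kc,[c^\dagger\ell_kc,\rho]\big]\nonumber\\
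&+\sum_\alpha\sum_{\nu\in\alpha}(1-f_\alpha)
 \Big(z_\alpha b_\nu\rho b_\nu^\dagger-\tfrac12\{b_\nu^\dagger b_\nu,\rho\}\Big)
 \nonumber\\
&+\sum_\alpha\sum_{\nu\in\alpha}f_\alpha
 \Big(z_\alpha^{-1}b_\nu^\dagger\rho b_\nu-\tfrac12\{b_\nu b_\nu^\dagger,\rho\}\Big).
\label{master}
\end{align}
We only need operators $\rho$ which commute with the number operator $\hat N$.
The model of Ref.~\cite{Milburn} is the case $N=1$, $f_L=1$, $f_R=0$.

The noise enters only through its covariance $\Xi=\sum_k\ell_k\otimes\ell_k$,
and independent noises add their covariances. We now single out a class of
covariances. Let ${\cal V}$ be the space of real symmetric ($\beta=1$) or of
Hermitian ($\beta=2$) matrices of size $r$. Let $G_k$ be a basis of ${\cal V}$
which is orthonormal for the inner product $\tr GG'$. For any complex $N\times r$
matrix $B$ put
\begin{equation}
\ell_k=BG_kB^\dagger .
\label{dyson}
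\end{equation}
The covariance does not depend on the choice of the basis $G_k$. Let ${\cal D}$
be the closed convex cone generated by all these covariances. We speak of
\emph{Dyson noise} if $\Xi\in{\cal D}$ at all times.

For $r=1$, Eq.~(\ref{dyson}) is dephasing of one orbital. If $B$ is an isometry,
it is the white noise of Dyson's Brownian matrix ensembles~\cite{Dyson} acting on
a group of $r$ levels. Different groups may overlap. The quantity
$\sum_k[(\tr\ell_k)^2-\tr\ell_k^2]$ is linear in $\Xi$ and vanishes when each
$\ell_k$ has rank one. For an isometry $B$ it equals $r-\dim{\cal V}$, which is
negative for $r\ge2$. Thus ${\cal D}$ is strictly larger than the cone generated
by dephasing.

Two standard steps reduce the counting problem to a closed system with finitely
many modes. First we divide time into steps of length $\delta$. In each step
channel $\nu$ supplies a fresh mode $a_\nu$ with occupation $f_\alpha$. We apply
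the unitary operator
\begin{equation}
\exp\Big[-i\sqrt\delta\sum_\nu(a_\nu^\dagger b_\nu+b_\nu^\dagger a_\nu)\Big]
\end{equation}
and then let the isolated sample evolve with its noise for a time $\delta$.
Expand in $\sqrt\delta$, give each gain or loss of an electron by lead $\alpha$
the weight $z_\alpha^{\pm1}$, and trace out the fresh modes. The result is
$1+\delta{\cal L}_z+O(\delta^{3/2})$. Hence $\chi_t$ is the limit of the
generating functions of these \emph{finite models}, uniformly on compact subsets
of the region where all $z_\alpha\neq0$. In particular the distributions and all
their moments converge.

Second, we give each lead mode $a$ with occupation $f$ an idle partner
$\tilde a$. We start the pair in the quasi-free state
$(\sqrt f\,a^\dagger+\sqrt{1-f}\,\tilde a^\dagger)|0\rangle$. A measurement of
$\tilde a^\dagger\tilde a$ commutes with the dynamics and returns one minus the
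initial occupation of $a$. Therefore $Q_\alpha$ is, up to a constant, the final
number of electrons in the modes of lead $\alpha$ and their partners.

It is thus enough to study the final occupations $n_1,\dots,n_d$ of $d$ modes
with a quasi-free initial state. The single particle propagator obeys the
Stratonovich equation
\begin{equation}
dU_t=-i\Big(h\,dt+\sum_k\ell_k\circ dW_k\Big)U_t,\qquad U_0=1,
\end{equation}
where the matrices now have size $d$. For each path of the noise the state stays
quasi-free. Its correlation matrix $C_{ij}=\langle c_j^\dagger c_i\rangle$ is
$C_t=U_tC_0U_t^\dagger$. With $Y={\rm diag}(y_1,\dots,y_d)$, the determinant
formula~\cite{Klich} gives
\begin{equation}
P_t(y)=\EE\prod_jy_j^{n_j}=\EE\det(1-C_t+C_tY).
\label{poly}
\end{equation}

Leads made of finitely many modes, with any Fermi occupations and tunnel
couplings, are already of this form and need no Markov approximation. We may
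also treat the modes which a Markov lead supplies in different time intervals as
different leads. Results~\ref{r2} and~\ref{r4} below cover both cases.

\section{Stochastic dynamics of the generating function}
\label{sec:zeros}

The average in Eq.~(\ref{poly}) is not itself a determinant. Our aim is to
locate its zeros nonetheless. Let ${\cal M}$ be the span of all minors of a
$d\times d$ matrix $X$, including the constant $1$. By the Cauchy--Binet formula,
${\cal M}$ is invariant under left and right multiplication of $X$ by fixed
matrices, and it contains $\det(1-KX)$ for every $K$. For $g\in{\cal M}$ write
\begin{equation}
\partial_\ell^{\,j}g(X)=\frac{d^j}{ds^j}\,g(e^{is\ell}Xe^{-is\ell})\Big|_{s=0}.
\end{equation}
The average $g_t(X)=\EE\,g_0(U_t^\dagger XU_t)$ stays in the finite dimensional
space ${\cal M}$ and satisfies
\begin{equation}
\dot g_t={\cal A}g_t,\qquad
{\cal A}=\partial_h+\tfrac12\sum_k\partial_{\ell_k}^2 .
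\label{heat}
\end{equation}

Suppose that $g\in{\cal M}$ has no zero in the ball $\|X\|\le1$. Then $|g|$
attains its minimum over the ball at a unitary matrix. To see this, write
$X=U'\,{\rm diag}(s_j)\,U''$ with $U',U''$ unitary, and apply the maximum modulus
principle to $1/g$ in each $s_j$. We fix a unitary minimum $X$ and show that
${\cal A}$ cannot decrease $|g|$ there.

Consider first a rank one projector $\Pi$. Put $D(\zeta)=1+(\zeta-1)\Pi$, so that
$D(e^{is})=e^{is\Pi}$. In a basis adapted to $\Pi$, multiplication by $D(\zeta)$
rescales a single row or column. Each minor is affine in that row or column, so
\begin{equation}
p(\zeta,\eta)\equiv\frac{g\big(D(\zeta)XD(\eta)\big)}{g(X)}
 =1+p_1(1-\zeta)+p_2(1-\eta)+p_3(1-\zeta)(1-\eta).
\end{equation}
For $|\zeta|,|\eta|\le1$ the argument of $g$ lies in the ball, and so $|p|\ge1$.
To first order near $\zeta=\eta=1$ this shows that $p_1$ and $p_2$ are real and
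nonnegative. On the torus we then have
\begin{align}
|p(e^{is},e^{is'})|^2=1&+p_1(1+p_1)s^2+p_2(1+p_2)s'^2\nonumber\\
&+2(p_1p_2-\re p_3)ss'+O(|s|^3+|s'|^3).
\end{align}
The quadratic form must be nonnegative. Together with the inequality between
arithmetic and geometric means this gives
\begin{equation}
\re p_3\ \ge\ p_1p_2-\sqrt{p_1(1+p_2)\,p_2(1+p_1)}\ \ge\ -\tfrac12(p_1+p_2).
\end{equation}
Differentiating $p(e^{is},e^{-is})$ twice, we conclude that
\begin{equation}
\re\frac{\partial_\Pi^2g(X)}{g(X)}=p_1+p_2+2\re p_3\ \ge\ 0 .
\label{rankone}
\end{equation}

Now let $\ell$ be any Hermitian matrix. Conjugation keeps $X$ unitary, so the
real part of the following logarithm has a minimum at $\ell=0$:
\begin{equation}
\ln\frac{g(e^{i\ell}Xe^{-i\ell})}{g(X)}
 =i\theta(\ell)+\tfrac12\big[q(\ell)+i\tilde q(\ell)\big]+O(\|\ell\|^3).
\end{equation}
Here $\theta$ is a real linear form, $q$ and $\tilde q$ are real quadratic forms,
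and $q\ge0$. It follows that $\re[\partial_hg(X)/g(X)]=0$ and
\begin{equation}
\re\frac{{\cal A}g(X)}{g(X)}=\tfrac12\sum_k\big[q(\ell_k)-\theta(\ell_k)^2\big].
\label{atmin}
\end{equation}
Equation~(\ref{rankone}) says that $q(\ell)\ge\theta(\ell)^2$ whenever $\ell$ has
rank at most one.

For the noise (\ref{dyson}) we are free to choose the basis $G_k$, and we adapt
it to $\theta$. There is a matrix $\Theta\in{\cal V}$ such that
$\theta(BGB^\dagger)=\tr\Theta G$ for all $G\in{\cal V}$. Let $e_1,\dots,e_r$ be
orthonormal eigenvectors of $\Theta$, taken real if $\beta=1$. Choose the first
$r$ basis elements to be $G_j=e_je_j^\dagger$. The corresponding $\ell_j$ have
rank at most one, so their terms in Eq.~(\ref{atmin}) are nonnegative. The
remaining $G_k$ are orthogonal to $\Theta$. For them $\theta(\ell_k)=0$, and
their terms are nonnegative because $q\ge0$. The right side of
Eq.~(\ref{atmin}) is linear in $\Xi$, so it is nonnegative for every
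$\Xi\in{\cal D}$.

Let $m(t)$ be the minimum of $|g_t|$ over unitary matrices, and suppose that
$g_0$ has no zero in the ball. The function $m$ is locally Lipschitz. Consider a
time $t$ at which $g_t$ has no zero in the ball, $m$ is differentiable and the
coefficients do not jump. Let $X$ be a minimum at that time. The function
$s\mapsto|g_s(X)|-m(s)$ is nonnegative and vanishes at $s=t$, so
\begin{equation}
\dot m(t)=m(t)\,\re\frac{{\cal A}g_t(X)}{g_t(X)}\ \ge\ 0 .
\end{equation}
As long as $g_t$ has no zero in the ball we therefore have $|g_t|\ge m(0)>0$ on
the whole ball. By continuity in $t$ a zero can never appear.

Take $g_0(X)=\det(1-\lambda KX)$ with $\|K\|\le1$ and $0\le\lambda<1$. Then
$m(0)\ge(1-\lambda)^d$. Absorbing $\lambda$ into $X$, we have proved the
following.

\begin{result}\label{r1}
For Dyson noise, any Hamiltonian and any $t\ge0$,
\begin{equation}
\big|\EE\det(1-KU_t^\dagger XU_t)\big|\ \ge\ (1-\|X\|)^d
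\qquad\text{if }\|K\|\le1,\ \|X\|<1 .
\end{equation}
\end{result}

To apply this to Eq.~(\ref{poly}), let all $\im y_j>0$ and put
$X=(Y-i)(Y+i)^{-1}$, so that $\|X\|<1$. For any correlation matrix $C$,
\begin{equation}
(1-C+CY)(1-X)=(1-C+iC)\big(1-K(C)X\big),\qquad
K(C)=\frac{1-C-iC}{1-C+iC},
\end{equation}
and $K(C)$ is unitary. Since $K(C_t)=U_tK(C_0)U_t^\dagger$, we obtain
\begin{equation}
P_t(y)=\frac{\det(1-C_0+iC_0)}{\det(1-X)}\;
 \EE\det\big(1-K(C_0)U_t^\dagger XU_t\big)\ \ne\ 0 .
\label{stable}
\end{equation}
A function which has no zero when all its arguments lie in the open upper half
plane is called \emph{stable}. Thus $P_t$ is stable.

\section{What do the leads record?}
\label{sec:leads}

We now return to the charges $Q_\alpha$. Stability is preserved when variables
are set equal to each other. By Hurwitz's theorem it is also preserved when a
variable is set to $1$ and when we pass to the limit $\delta\to0$. The limit
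cannot vanish identically, because it equals $1$ at $z=1$. Hence $\chi_t$ is
stable.

We use two theorems from Ref.~\cite{BBL}. The first is that a distribution on
$\{0,1\}^d$ with a stable generating polynomial is \emph{negatively associated}:
any two increasing functions of disjoint sets of coordinates have nonpositive
covariance. This property passes to sums over disjoint sets of modes, and to
limits in distribution. Finally, a stable function of one variable which is real
on the real axis has only real zeros, and a generating function has no positive
zeros. We arrive at

\begin{result}\label{r2}
For Dyson noise, any number of leads, any occupations and any $t$, the function
$\chi_t$ is stable. For bounded increasing functions $F$ and $F'$ of the charges
in two disjoint sets of leads,
\begin{equation}
\Cov(F,F')\le0 .
\end{equation}
In particular $\Cov(Q_\alpha,Q_{\alpha'})\le0$ for $\alpha\ne\alpha'$. The
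generating function of the total charge gained by any set of leads has zeros
only on the negative real axis.
\end{result}

This also constrains the noise spectrum. Let $Q_j$ be the counts in disjoint
time intervals for a lead with $f=0$. In a finite model their generating
function $p$ is a stable polynomial with nonnegative coefficients. The second
theorem of Ref.~\cite{BBL} is that the homogenization of such a polynomial is
stable. It follows that $p(1+sy)$ has only real zeros in $s$ for every real
vector $y$. Hence $\partial_s^2\ln p(1+sy)\le0$ at $s=0$, that is,
\begin{equation}
{\rm Var}\Big(\sum_jy_jQ_j\Big)\le\sum_jy_j^2\,\EE Q_j .
\label{subpoisson}
\end{equation}
Suppose that the current becomes stationary, with mean $I$ and correlation
function $I\delta(\tau)-{\cal G}(\tau)$, where ${\cal G}$ is integrable.
Result~\ref{r2} for disjoint intervals gives ${\cal G}\ge0$, and
Eq.~(\ref{subpoisson}) says that the Fourier transform of ${\cal G}$ is
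nonnegative. The spectrum therefore obeys
\begin{equation}
S(0)\le S(\omega)\le I .
\end{equation}
The single level spectrum of Ref.~\cite{Milburn} is an instance of these bounds.

We next take two Markov leads $L$ and $R$, with time independent parameters, and
write $\chi_t(z)=\EE z^{Q_R}$ for $z>0$. In a finite model without partner modes,
and for a fixed path of the noise, the generating function is the
Levitov--Lesovik determinant~\cite{LL,Klich}
\begin{equation}
\det\big(1-C+C^{1/2}Z^{-1/2}U^\dagger ZUZ^{-1/2}C^{1/2}\big).
\label{lldet}
\end{equation}
Here $C$ is the initial correlation matrix, and $Z$ equals $z$ on lead $R$ and
$1$ elsewhere.

The growth rate of $\chi_t$ does not depend on the initial state of the sample.
Indeed the matrix in Eq.~(\ref{lldet}) has its spectrum in $[1/\bar z,\bar z]$,
where $\bar z=\max(z,1/z)$. A change of the quasi-free state of the sample alters
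this matrix by a term of rank at most $2N$. By eigenvalue interlacing the
determinant changes by a factor between $\bar z^{-4N}$ and $\bar z^{4N}$. The
same bounds hold after the noise average and the limit $\delta\to0$. For the
maximally mixed state, $\chi_t(z)$ lies within constant factors of the norm of
the positive map $e^{t{\cal L}_z}$. Therefore
\begin{equation}
\Phi(z)=\lim_{t\to\infty}t^{-1}\ln\chi_t(z)
\end{equation}
exists for every quasi-free initial state. It equals the largest real part of an
eigenvalue of ${\cal L}_z$.

To compute $\Phi$ we start every level of the sample with occupation $f_L$, and
regard the sample as part of $L$. Unitary transformations within $L$ and within
$R$ leave Eq.~(\ref{lldet}) unchanged. By the cosine--sine decomposition they
reduce $U$ to independent beam splitters, with transmissions $T_j(U)$, and
uncoupled modes. The determinant is then $\prod_j[1+T_j(U)x]$, where
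\begin{equation}
x=f_L(1-f_R)(z-1)+f_R(1-f_L)(z^{-1}-1)>-1 .
\label{xdef}
\end{equation}
The same variable is familiar from the exclusion process~\cite{Derrida}. The
noise average is a polynomial in $x$ whose coefficients do not depend on $f_L$ or
$f_R$. For $f_L=1$ and $f_R=0$ we have $x=z-1$. Result~\ref{r2} then places all
its zeros at $x\le-1$, so
\begin{equation}
\EE\prod_j\big[1+T_j(U)x\big]=\prod_j(1+\tau_jx),\qquad 0<\tau_j\le1 .
\label{factor}
\end{equation}
The sum $\sum_j\tau_j$ is the mean of $Q_R$ for these occupations. It is at most
$t\tr\Gamma+o(1)$ as $\delta\to0$.

The measures on $[0,1]$ which give weight $\tau_j/t$ to each point $\tau_j$ thus
have bounded mass. We take weak limits along subsequences, first as $\delta\to0$
and then as $t\to\infty$. This gives a finite measure $\mu$, independent of
$f_L$ and $f_R$, such that
\begin{equation}
\Phi(z)=\int_{[0,1]}\frac{\ln(1+Tx)}{T}\,\mu(dT).
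\end{equation}
The integrand is continuous, with value $x$ at $T=0$. The measure is unique,
since $\Phi$ determines its moments.

An atom of $\mu$ at $T=0$ would be a Poisson component, and we can exclude it.
Take $f_L=1$, $f_R=0$ and $z>1$. The similarity transformation
$\rho\mapsto z^{\hat N/2}\rho$ gives both injection and absorption the weight
$\sqrt z$ in Eq.~(\ref{master}), and changes no other term. Hence
$\Phi(z)=O(\sqrt z)$. But $\Phi(z)\ge\mu(\{0\})(z-1)$, so $\mu(\{0\})=0$. We may
now define
\begin{equation}
{\cal T}(E)=\inf\Big\{T\ge0:\ \int_{(T,1]}\frac{\mu(dT')}{T'}\le\frac{|E|}{\pi}\Big\}.
\end{equation}
Under the measure $dE/2\pi$ the positive values of ${\cal T}$ have the
distribution $\mu(dT)/T$. This proves the equivalence we were seeking.

\begin{result}\label{r3}
For every time independent conductor with Dyson noise and two Markov leads there
is an integrable function $0\le{\cal T}(E)\le1$, independent of $f_L$ and $f_R$,
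such that for all $z>0$
\begin{equation}
\Phi(z)=\int\frac{dE}{2\pi}\,\ln\Big\{1+{\cal T}(E)
 \big[f_L(1-f_R)(z-1)+f_R(1-f_L)(z^{-1}-1)\big]\Big\}.
\end{equation}
\end{result}

This is the Levitov--Lesovik formula for one elastic channel. Its first two
derivatives with respect to $\ln z$ are B\"uttiker's expressions
\begin{align}
I&=(f_L-f_R)\int\frac{dE}{2\pi}\,{\cal T},\\
S(0)&=\int\frac{dE}{2\pi}\Big\{{\cal T}\big[f_L(1-f_R)+f_R(1-f_L)\big]
      -{\cal T}^2(f_L-f_R)^2\Big\}.
\end{align}
For one level with tunnelling rates $\gamma_L$ and $\gamma_R$, the noise drops
out of Eq.~(\ref{master}). Then
${\cal T}=\gamma_L\gamma_R/(E^2+\gamma^2/4)$ with $\gamma=\gamma_L+\gamma_R$. At
$f_L=1$, $f_R=0$ we recover the Fano factor $1-2\gamma_L\gamma_R/\gamma^2$ of
Ref.~\cite{Milburn}.

\section{Which noise is allowed?}
\label{sec:which}

We now drop the assumption of Dyson noise. Fix any Hermitian matrices $\ell_k$
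acting on $n$ levels. Consider all conductors which contain these levels,
together with any number of quiet levels and any piecewise constant $h$ and $V$.
We ask when B\"uttiker's sign rule holds in all of them. The answer will be the
condition
\begin{equation}
\sum_k\det\big(M_+^\dagger\ell_kM_+-M_-^\dagger\ell_kM_-\big)\le0
\qquad\text{for all }M_\pm\in\mathbb{C}^{n\times2}.
\label{cond}
\end{equation}

We begin with an exact expression for the covariance in a finite model. Let $u$
and $v$ be orthonormal modes, and let $M=(u,v)$ be the matrix with these columns.
For a quasi-free state, $\langle n_un_v\rangle=\det(M^\dagger CM)$. Write
$\bar C_s=\EE C_s$ and $M_s=U_sU_t^\dagger M$. The matrix $M_s$ depends only on
the noise between $s$ and $t$. The function
\begin{equation}
\varphi(s)=\EE\det\big(M_s^\dagger\bar C_sM_s\big)
\end{equation}
has $\varphi(0)=\langle n_un_v\rangle$ and
$\varphi(t)=\langle n_u\rangle\langle n_v\rangle-|u^\dagger\bar C_tv|^2$, the
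averages being taken at time $t$. Conjugating $\bar C_s$ by the propagator from
$s$ to $s+ds$ gives a matrix with mean $\bar C_{s+ds}$ and leading fluctuation
$-i\sum_k[\ell_k,\bar C_s]\,dW_k$. This matrix is independent of $M_{s+ds}$. The
determinant of a $2\times2$ matrix is a quadratic form in its entries, so only
the Ito term contributes to $\varphi(s)-\varphi(s+ds)$. Integration gives
\begin{equation}
\Cov(n_u,n_v)=-|u^\dagger\bar C_tv|^2
 +\int_0^tds\sum_k\EE\det\big(M_s^\dagger\,i[\ell_k,\bar C_s]\,M_s\big).
\label{cov}
\end{equation}
For any Hermitian $C$ and any $M$ with two columns we have the identity
\begin{equation}
M^\dagger i[\ell,C]M=M_+^\dagger\ell M_+-M_-^\dagger\ell M_-,\qquad
M_\pm=\frac{(1\pm iC)M}{\sqrt2}.
\label{pm}
\end{equation}
Only the rows of $M_\pm$ which belong to noisy levels contribute. Thus
Eq.~(\ref{cond}) makes all covariances between different modes nonpositive.
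Summing over modes and letting $\delta\to0$ gives the sign rule for the leads.

Conversely, suppose that the sum in Eq.~(\ref{cond}) equals $\Delta>0$ for some
$M_\pm$. Form the $n\times4$ matrix
\begin{equation}
J=\frac{\epsilon}{\sqrt2}\Big(-i(M_+-M_-),\ \ M_++M_-+i(M_+-M_-)\Big),
\end{equation}
with $\epsilon>0$ so small that $J^\dagger J\le1/2$. Add four quiet levels, and
append to $J$ the four rows of $(1/2-J^\dagger J)^{1/2}$. The four columns are now
orthogonal, each with squared norm $1/2$. Call the first pair $J_1$ and the
second pair $J_2$, and put
\begin{equation}
C_0=2J_1J_1^\dagger,\qquad M=(u,v)=J_1+J_2 .
\end{equation}
Then $C_0$ is a projector of rank two, $M^\dagger M=1$, $C_0M=J_1$ and
$M^\dagger C_0M=1/2$. The noisy rows of $(1\pm iC_0)M/\sqrt2$ are
$\epsilon M_\pm$. Let this state evolve for a short time $t$ with $h=0$ and
$V=0$. Equations~(\ref{cov}) and~(\ref{pm}) give
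\begin{equation}
\Cov(n_u,n_v)=\epsilon^4\Delta\,t+O(t^2)>0,\qquad
\langle n_u\rangle-\langle n_v\rangle=O(t).
\end{equation}
The generating polynomial of $n_u+n_v$ has discriminant
$(\langle n_u\rangle-\langle n_v\rangle)^2-4\Cov(n_u,n_v)$. This is negative for
small $t$, so the zeros are not real.

This experiment can be run with Markov leads. Start with an empty sample. Couple
two filled source channels to the two columns of $J_1$, at a rate $\gamma$ for a
time $\gamma^{-1/2}$. After the waiting time $t$, couple $u$ and $v$ to two empty
channels in the same way. As $\gamma\to\infty$ the loading and unloading become
perfect, and the noise has no time to act during them. The positive covariance
and the nonreal zeros therefore persist for large finite $\gamma$. The two empty
channels may belong to different drains or to a single one. We have shown

\begin{result}\label{r4}
A white noise satisfies $\Cov(Q_\alpha,Q_{\alpha'})\le0$ for $\alpha\ne\alpha'$ in
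every conductor if and only if it satisfies Eq.~(\ref{cond}). If
Eq.~(\ref{cond}) fails, there is a conductor with one source and two positively
correlated drains. There is also a two terminal conductor whose generating
function has nonreal zeros.
\end{result}

By Results~\ref{r2} and~\ref{r4}, Dyson noise satisfies Eq.~(\ref{cond}). We now
prove the converse in three families. Write $\ell^{uv}_k=u^\dagger\ell_kv$ for any
$u,v\in\mathbb{C}^n$. The choice $M_+=(u,0)$, $M_-=(0,v)$ and the choice
$M_+=(u,v)$, $M_-=0$ in Eq.~(\ref{cond}) give
\begin{equation}
0\ \le\ \sum_k\ell_k^{uu}\ell_k^{vv}\ \le\ \sum_k|\ell_k^{uv}|^2 .
\label{simple}
\end{equation}

The first family is potential noise, for which all the $\ell_k$ are diagonal.
Take $u$ and $v$ to be two different sites. The right side of
Eq.~(\ref{simple}) vanishes, so the energies of the two sites must be
uncorrelated. The noise is then a sum of single site dephasings and lies in
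${\cal D}$.

The second family is the Haken--Strobl model~\cite{HS}, in which the matrix
elements fluctuate independently. The energy of site $j$ has noise intensity
$\kappa_j$, and the hopping amplitude on the bond $ij$ has total intensity
$w_{ij}$. Either all hopping noises are real ($\beta=1$), or they all have
independent real and imaginary parts of equal intensity ($\beta=2$). Define the
symmetric matrix
\begin{equation}
\Omega_{jj}=\kappa_j,\qquad \Omega_{ij}=2w_{ij}/\beta\quad(i\ne j).
\end{equation}
For real $u$ and $v$, and $\xi_j=u_jv_j$, the middle term of Eq.~(\ref{simple})
is $\xi^T\Omega\,\xi$. Hence $\Omega$ must be positive semidefinite.

Suppose now that the graph of noisy bonds has no odd cycle of length five or
more. This includes all bipartite lattices. Kogan and Berman~\cite{KB} proved
that a positive semidefinite matrix with nonnegative entries and such a graph is
a sum of matrices $\sigma\sigma^T$, where the vectors $\sigma$ have nonnegative
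entries. The noise (\ref{dyson}) with $B={\rm diag}(\sqrt{\sigma_j})$ is the
Haken--Strobl noise with $\Omega=\sigma\sigma^T$. Hence $\Xi\in{\cal D}$.

The third family is arbitrary noise on two levels. Since ${\cal D}$ is closed, we
may add a small unitary Dyson noise and assume that $\Xi$ is positive definite.
In the Pauli basis $\det\ell$ is the Minkowski form, and the maps
$\ell\mapsto B\ell B^\dagger$ with $\det B=1$ are the proper orthochronous Lorentz
transformations. These maps preserve both ${\cal D}$ and Eq.~(\ref{cond}). We
diagonalize $\Xi$ and the Minkowski form simultaneously, reversing axes if
necessary so that the transformation is of this kind. After an overall
rescaling, the coefficients of $1,\sigma_x,\sigma_y,\sigma_z$ are then
independent, with intensities $1,s_x,s_y,s_z$.

Take for $u$ and $v$ the two eigenvectors of a Pauli matrix. The two inequalities
in Eq.~(\ref{simple}) become
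\begin{equation}
s_x,s_y,s_z\le1,\qquad s_x+s_y+s_z\ge1 .
\end{equation}
This region is the unit cube with one corner removed. It is the convex hull of
the seven nonzero vectors with entries $0$ or $1$. A vertex with one nonzero
entry is independent dephasing of two orthogonal orbitals. A vertex with two is
the $\beta=1$ noise in a rotated basis. The vertex $(1,1,1)$ is the $\beta=2$
noise. All of these lie in ${\cal D}$, and so does $\Xi$.

Combining the three cases with Results~\ref{r2} and~\ref{r4}, we obtain

\begin{result}\label{r5}
Consider potential noise, or Haken--Strobl noise on a graph with no odd cycle of
length five or more, or any noise on two levels. The following are equivalent:
(a) cross correlations are nonpositive in every conductor;
(b) the generating function has only real zeros in every two terminal conductor;
(c) $\chi_t$ is stable in every conductor;
(d) $\Xi\in{\cal D}$.
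For potential noise these hold exactly when different sites are uncorrelated.
For Haken--Strobl noise they hold exactly when $\Omega$ is positive semidefinite.
For two levels they hold exactly when Eq.~(\ref{simple}) holds for all $u$ and
$v$.
\end{result}

For example, the adjacency matrix of an open chain of $n$ sites has least
eigenvalue $-2\cos[\pi/(n+1)]$. For uniform noise on such a chain the exact
threshold is
\begin{equation}
\kappa\ \ge\ \frac{4w}{\beta}\cos\frac{\pi}{n+1}.
\end{equation}
Pure hopping noise, as in the quantum symmetric exclusion process~\cite{BJ}, lies
below this threshold. It can produce positive cross correlations once it is
combined with coherent tunnelling.

\section{Discussion and conclusion}

The equivalence between the Fermi stochastic calculus and B\"uttiker's theory
does not require a Gaussian state or an elastic scattering matrix. For Dyson
noise it holds for the complete two terminal counting statistics, with one
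transmission function serving for all occupations of the leads. Any bound on
that statistics which holds for elastic scatterers between leads with flat
occupations therefore holds for these noisy conductors too. With more terminals
the sign rule survives in the stronger form of negative association.

The results also bear on tests for interactions which use the zeros of the
generating function~\cite{Kambly,Zollner}. Dyson noise of any strength cannot
move a zero off the real axis. A noise which violates Eq.~(\ref{cond}) can do so
in a suitable circuit, although the electrons do not interact.

There are several limitations. The function ${\cal T}$ is an effective
transmission, and its argument is only a label. It cannot be combined with energy
dependent Fermi functions, for which we have Result~\ref{r2} but not
Result~\ref{r3}. The circuits which prove necessity in Result~\ref{r4} use pulsed
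tunnel couplings. Coloured noise and Coulomb interactions lie outside our model.
Finally, Eq.~(\ref{cond}) settles the sign rule for every white noise, but we
have classified stability only in the three families of Result~\ref{r5}. For
general noise on three or more levels we have shown that $\Xi\in{\cal D}$ is
sufficient and that Eq.~(\ref{cond}) is necessary. The exact boundary between
these conditions remains open.

\end{document}
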